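\documentclass[prd,a4paper,nofootinbib,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bl}{\mathbf{l}}
\newcommand{\be}{\mathbf{e}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title{Integrability of spin precession in binary neutron stars with magnetic dipole moments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The orbit-averaged spin precession equations of a compact binary with
spin-orbit (SO), spin-spin (SS) and quadrupole-monopole (QM) interactions are
known to be integrable. We prove that the magnetic dipole-dipole (DD)
interaction destroys this property. For any two stars with nonzero dipole
moments, and at all but finitely many separations, every analytic scalar
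constant of motion depends on the energy, the total angular momentum and the
Casimir functions. The masses, moments of inertia, quadrupole parameters and
eccentricity are arbitrary. For the pure DD interaction with a fixed orbital
plane we show that the motion is integrable if and only if the two moments of
inertia are equal. In that case we give the constants of motion without
expanding in the dipole moments, and we bound the variation of the spin
magnitudes for all times. The bound scales as the square root of the DD
coupling. An exact elliptic solution shows that this scaling is optimal.
\end{abstract}

\maketitle

\section{Introduction}

Spin precession modulates the gravitational waves of a compact binary, and fast
waveform models rely on analytic solutions of the orbit-averaged spin
precession equations (ASPEs). Such solutions were first obtained for the
spin-orbit (SO) interaction \cite{ACST}. When the spin-spin (SS) and
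quadrupole-monopole (QM) terms are added, black hole binaries have a conserved
scalar $\xi$ \cite{Racine}, which reduces the precession to quadratures
\cite{Kesden}.

For neutron stars (NSs) the quadrupole parameters differ from $1$ and $\xi$ is
no longer conserved. Approximate solutions for this case were given in
\cite{LaHaye}. It has recently been shown that the ASPEs are nevertheless
Hamiltonian and integrable for arbitrary quadrupole parameters \cite{Colin}
(see also \cite{Correia}), and that the unaveraged motion is perturbatively
integrable through 2.5 post-Newtonian order \cite{PW}. These results do not
include magnetic fields.

Magnetized NSs also interact through their dipole moments $\mathbf d_i$
\cite{IT,Vasuth}. Mik\'oczi \cite{Mikoczi} added this dipole-dipole (DD)
interaction to the ASPEs and observed that neither $\xi$ nor the spin magnitudes
are then conserved. He solved the \emph{pure DD} case, in which the SO, SS and
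QM terms are omitted, after dropping the terms of order $d_1d_2$. That
approximation is limited to short times, and the full system was treated
numerically. Aykroyd \emph{et al.} \cite{Aykroyd} found the secular equilibria
and their stability for dipoles held parallel to the spins, where the spin
magnitudes are constant by construction. To our knowledge it has remained open
whether some other constant of motion makes the system with oblique dipoles
solvable.

In this paper we answer this question. Our main result (Theorem~2) is that the
system with SO, SS, QM and DD terms has no additional analytic scalar constant
of motion, for any pair of magnetized stars and all but finitely many
separations. We also decide when the pure DD case with a fixed orbital plane is
integrable (Theorem~1), and in the integrable case we replace the short-time
approximation of \cite{Mikoczi} by exact constants of motion and an all-time
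bound on the spin magnitudes.

Two tools come from earlier work. The Lax pair we use is the $so(4)$ case of the
one for a top in a quadratic potential, found by Reyman and by Bogoyavlensky
\cite{Reyman,Bogo,RSTS}. It describes two interacting spherical tops, and we do
not claim that integrable system as new. The new parts of Theorem~1 are its
application to the DD problem, the bound, and the converse. The link between
constants of motion and monodromy is due to Ziglin \cite{Ziglin82}, with
real-analytic and homoclinic versions in \cite{Ziglin97,MP,YY}. We prove the
version that we need.

Section~\ref{sec:eq} introduces the equations and an exact planar solution.
Section~\ref{sec:pure} treats the pure DD case, Sec.~\ref{sec:gen} the general
case, and Sec.~\ref{sec:con} concludes. We set $G=c=1$, use Gaussian units for
the dipoles and neglect radiation reaction. Repeated indices are not summed.
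Unless stated otherwise, $i=1,2$ labels a star and $j$ its companion.

\section{Spin precession equations}\label{sec:eq}

As in \cite{Mikoczi}, each star is a spherical top with mass $m_i$, moment of
inertia $\I_i$, quadrupole parameter $a_i$, spin $\bS_i$ and a frozen-in dipole
$\mathbf d_i$. The orbit has semimajor axis $a$, eccentricity $e$ and angular
momentum $\mathbf L=L\bl$, with $|\bl|=1$. We write
\begin{equation}
r=a\sqrt{1-e^2},\qquad k=\frac1{2r^3},\qquad g=kd_1d_2,\qquad
\nu_i=\frac{m_j}{m_i},\qquad L^2=\frac{m_1^2m_2^2}{m_1+m_2}\,r\sqrt{1-e^2}.
\end{equation}

The orbit-averaged DD energy is
$k[\epsilon\,\mathbf d_1\cdot\mathbf d_2+3(\bl\cdot\mathbf d_1)(\bl\cdot\mathbf d_2)]$.
Averaging the dipole field over a Keplerian orbit gives $\epsilon=-1$
\cite{Aykroyd}, whereas the equations printed in \cite{Mikoczi} correspond to
$\epsilon=+1$. All our results hold for both signs. Put
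\begin{equation}
\bn_1=\mathbf d_1/d_1,\qquad \bn_2=\epsilon\,\mathbf d_2/d_2,\qquad
T=1+(\gamma-1)\,\bl\otimes\bl,\qquad \gamma=1+3\epsilon\in\{-2,4\}.
\end{equation}
The Hamiltonian is
\begin{align}
H&=\frac{S_1^2}{2\I_1}+\frac{S_2^2}{2\I_2}+kW+g\,\bn_1\cdot T\bn_2,\label{H}\\
W&=\sum_i(4+3\nu_i)\,\mathbf L\cdot\bS_i
+\bigl[\bS_1\cdot\bS_2-3(\bl\cdot\bS_1)(\bl\cdot\bS_2)\bigr]
-\frac32\sum_i a_i\nu_i(\bl\cdot\bS_i)^2 .\label{W}
\end{align}
The three parts of $W$ are the SO, SS and QM terms. With the Lie--Poisson
brackets of two tops and of $\mathbf L$, the ASPEs read
\begin{equation}
\dot\bS_i=\frac{\partial H}{\partial\bS_i}\times\bS_i
+\frac{\partial H}{\partial\bn_i}\times\bn_i,\qquad
\dot\bn_i=\frac{\partial H}{\partial\bS_i}\times\bn_i,\qquad
\dot{\mathbf L}=\frac{\partial H}{\partial\mathbf L}\times\mathbf L .\label{eom}
\end{equation}
For $\epsilon=+1$ the equations for $\bS_i$ and $\mathbf L$ are those of
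\cite{Mikoczi}. The equation for $\bn_i$ contains one further term,
$k\,\partial W/\partial\bS_i\times\bn_i$. It expresses that the gravitational
precession turns the dipole together with the spin, and it is needed for $H$ and
$\bS_i\cdot\bn_i$ to be conserved. It is absent in the pure DD case.

We regard $L$ and $d_i$ as parameters. Equations (\ref{eom}) conserve $H$, the
vector $\mathbf J=\mathbf L+\bS_1+\bS_2$ and the Casimir functions
$C_i=\bS_i\cdot\bn_i$. A \emph{scalar} is a function invariant under a common
rotation of all the vectors. The known scalar constants are therefore $H$, $J$,
$C_1$ and $C_2$. If $d_1d_2=0$, then $S_1$ and $S_2$ are additional ones. From
now on $d_1d_2\neq0$.

\subsubsection{Exact planar solution}

The configurations
\begin{equation}
\bl=\hat{\mathbf z},\qquad \bS_i=s_i\hat{\mathbf z},\qquad
\bn_i=\be_i\equiv(\cos\psi_i,\sin\psi_i,0)
\end{equation}
form an invariant set of the full equations. With $\psi=\psi_1-\psi_2$ we find
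\begin{equation}
\dot s_1=-\dot s_2=g\sin\psi,\qquad
\dot\psi_i=\frac{s_i}{\I_i}+k(b_i+s_j),\qquad
b_i=(4+3\nu_i)L-3s_j-3a_i\nu_is_i .\label{planar}
\end{equation}
Hence $\psi$ obeys a pendulum equation,
\begin{equation}
\ddot\psi=\omega_0^2\sin\psi,\qquad \omega_0^2=\frac g{\I_r},\qquad
\frac1{\I_r}=\frac1{\I_1}+\frac1{\I_2}+k(4-3a_1\nu_1-3a_2\nu_2).\label{pend}
\end{equation}
We assume $1/\I_r>0$. This is a mild condition, since $k\I_i$ is of order
(compactness)$\times$(stellar radius$/r)^3$. In terms of Jacobi functions of
modulus $\mathsf k$,
\begin{equation}
\psi=\pi\pm2\,\mathrm{am}\frac{\omega_0(t-t_0)}{\mathsf k},\qquad
s_1=\mathrm{const}\pm\frac{2\I_r\omega_0}{\mathsf k}\,
\mathrm{dn}\frac{\omega_0(t-t_0)}{\mathsf k}.\label{ell}
\end{equation}
This is a $1{:}1$ resonance between the two rotations, the magnetic analogue of
the spin-spin resonance of elongated bodies \cite{SB}. For each value of
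$s_1+s_2$, the saddle $\psi=\dot\psi=0$ and the two loops with $\mathsf k=1$ form
a figure-eight curve, which we call the \emph{separatrix}. We take
$J=L+s_1+s_2>0$.

On each loop $s_1$ changes by $2(\I_rg)^{1/2}$. The spin magnitudes can thus
vary at order $(d_1d_2)^{1/2}$, although their rates of change are of order
$d_1d_2$. The resonant motion is slow compared with the orbit. For a circular
orbit with $d_i=10^{33}\,$G\,cm$^3$, $\I_i=10^{45}\,$g\,cm$^2$ and
$m_1+m_2=2.6M_\odot$, $\omega_0$ is about $2\times10^{-3}$ times the orbital
angular frequency.

\section{Pure DD case}\label{sec:pure}

Here we set $W=0$ and keep $\bl$ fixed, which is the limit $S_i/L\to0$ of the
pure DD case:
\begin{equation}
\dot\bS_i=g\,(T\bn_j)\times\bn_i,\qquad \dot\bn_i=\bS_i\times\bn_i/\I_i .\label{pure}
\end{equation}
The symmetry is reduced to rotations about $\bl$, and
$S_\parallel=\bl\cdot(\bS_1+\bS_2)$ takes the place of $J$. Each level set of
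$(C_1,C_2)$ carries four degrees of freedom.

\medskip\noindent\textbf{Theorem 1.}
\emph{(a) If $\I_1=\I_2=\I$, the system (\ref{pure}) is Liouville integrable on
every level set of $(C_1,C_2)$. Along every solution, each of $S_1+S_2$ and
$|S_1-S_2|$ stays for all times in an interval of length}
\begin{equation}
4\sqrt{(1+|\gamma|)\,\I g}.\label{bound}
\end{equation}
\emph{(b) If $\I_1\neq\I_2$, every real-analytic constant of motion invariant
under rotations about $\bl$ is functionally dependent on $H$, $S_\parallel$,
$C_1$ and $C_2$.}

\medskip
We prove (a) here. Part (b) is proved with the general case in
Sec.~\ref{sec:gen}.

\subsubsection{Constants of motion for equal moments of inertia}

Let $\kappa=\I g$. Using the Pauli matrices, define the Hermitian $4\times4$
matrices
\begin{equation}
M=\bS_1\cdot\bm\sigma\otimes1+1\otimes\bS_2\cdot\bm\sigma,\qquad
\Gamma=\bn_1\cdot\bm\sigma\otimes\bn_2\cdot\bm\sigma,\qquad
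A=\sum_{a,b}T_{ab}\,\sigma_a\otimes\sigma_b .
\end{equation}
The product rule of the Pauli matrices turns Eqs.~(\ref{pure}) into
$2\ii\I\dot M=\kappa[A,\Gamma]$ and $2\ii\I\dot\Gamma=[M,\Gamma]$. For every
$u\ne0$ we therefore have the Lax equation \cite{Reyman,Bogo,RSTS}
\begin{equation}
2\ii\I\,\dot{\mathcal L}(u)=[M+uA,\mathcal L(u)],\qquad
\mathcal L(u)=M+uA+\frac\kappa u\,\Gamma .\label{lax}
\end{equation}

The $u^0$ term of $\frac14\tr\mathcal L^2$ is $2\I H$. The coefficient of $u$ in
$\tr\mathcal L^3$ is $24K_1$, and the $u^0$ term of $\frac14\tr\mathcal L^4$ is
$(2\I H)^2+4K_2$ plus a constant, where
\begin{align}
K_1={}&\bS_1\cdot T\bS_2
-\kappa\bigl[\gamma\,\bn_1\cdot\bn_2+(1-\gamma)(\bl\cdot\bn_1)(\bl\cdot\bn_2)\bigr],
\label{K1}\\
K_2={}&S_1^2S_2^2-2\kappa\bigl[(\bS_1\times\bn_1)\cdot T(\bS_2\times\bn_2)
-C_1\,\bS_1\cdot T\bn_2-C_2\,\bn_1\cdot T\bS_2\bigr]\notag\\
&+\kappa^2\bigl[(\bn_1\cdot T\bn_2)^2-|T\bn_1|^2-|T\bn_2|^2\bigr].\label{K2}
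\end{align}

These constants are in involution, by the following standard argument. Write
$\mathcal L(u)^{m-1}$ as a multiple of the identity plus $P+Q$, where $P$ is a
combination of the $\sigma_a\otimes1$ and $1\otimes\sigma_a$, and $Q$ of the
$\sigma_a\otimes\sigma_b$. The function $\tr\mathcal L(u)^m/4m$ generates the flow
\[
2\ii\dot\Gamma=[P,\Gamma],\qquad 2\ii\dot M=[P,M]+(\kappa/u)[Q,\Gamma].
\]
The identity $[P+Q,\mathcal L(u)]=0$ splits into
$[P,M]=-[Q,uA+\kappa\Gamma/u]$ and $[Q,M]=-[P,uA+\kappa\Gamma/u]$. Using these we
get
\begin{equation}
2\ii\,\dot{\mathcal L}(u')=\frac{u}{u^2-u'^2}\,[uP+u'Q,\mathcal L(u')].
\end{equation}
Thus all the traces commute with each other. They commute with $S_\parallel$ by
symmetry.

To check independence, fix $C_i$ and take the spins large, choosing $\bn_i$
locally as a function of $\bS_i$. The leading terms of $2\I H$, $S_\parallel$,
$K_1$ and $K_2$ are $S_1^2+S_2^2$, $S_\parallel$, $\bS_1\cdot T\bS_2$ and
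$S_1^2S_2^2$, which are independent functions of the spins. By analyticity the
four constants are independent almost everywhere on each level set of
$(C_1,C_2)$. Since the energy surfaces there are compact, almost every motion is
quasiperiodic and is obtained by quadratures.

\subsubsection{Bound on the spin magnitudes}

The eigenvalues of $M$ are $\pm S_1\pm S_2$, those of $\Gamma$ are $\pm1$, and
those of $A$ are $\gamma,\gamma,-\gamma\pm2$. For $u>0$ the spectrum of
$uA+\kappa\Gamma/u$ therefore lies in a fixed interval of length
$2(1+|\gamma|)u+2\kappa/u$. The eigenvalues of $\mathcal L(u)$ are constant. By
Weyl's inequality, each ordered eigenvalue of $M$ stays in an interval of that
same length. Minimizing over $u$ gives (\ref{bound}) and proves part (a).

On the separatrix with $s_1,s_2>0$, the quantity $|S_1-S_2|$ ranges from $0$ to
$2\sqrt{2\I g}$. For $\gamma=-2$ the bound is thus optimal to within a factor
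$\sqrt6$. For equal masses the SO term is a multiple of $S_\parallel$ and only
adds a uniform rotation about $\bl$, so part (a) remains true when it is
included.

\section{Analysis of the general case}\label{sec:gen}

We now let the orbital plane move and restore $W$.

\medskip\noindent\textbf{Theorem 2.}
\emph{Fix $m_i>0$, $\I_i>0$, $a_i$, $d_i>0$ and $0\le e<1$, and let $r_1>0$ be such
that $1/\I_r>0$ for $r\ge r_1$. For all $r\geq r_1$, with at most finitely many
exceptions, the following holds. Every scalar constant of motion of
Eqs.~(\ref{eom}) that is real-analytic in a connected neighborhood of a
separatrix is functionally dependent on $H$, $J$, $C_1$ and $C_2$. The same is
true if any of the SO, SS and QM terms are omitted.}

\medskip
The separatrix may belong to any value $J>0$, so the theorem applies at every
common rotation rate of the stars. It excludes in particular any globally
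analytic replacement for $\xi$.

The proof has three parts. We first show that an additional constant forces the
variational equations along the separatrix to have a special quadratic
invariant. We then exclude such an invariant for wide orbits by a local
calculation at the complex poles of the separatrix. Finally we continue the
result analytically in $r$.

\subsubsection{Variational equations}

Near the planar solutions take $\hat{\mathbf z}=\mathbf J/J$. Let $\psi_i$ be the
azimuth of $\bn_i$ and $\be_i'=\hat{\mathbf z}\times\be_i$. Define
$s_i=\bS_i\cdot\hat{\mathbf z}$, $\zeta_i=\bn_i\cdot\hat{\mathbf z}$ and
$v_i=\bS_i\cdot\be_i'$. Scalars are functions of the nine coordinates $\psi$,
$s_1$, $J$, $C=(C_1,C_2)$ and $\eta=(\zeta_1,\zeta_2,v_1,v_2)$, and the planar
solutions are $\eta=C=0$. For $C=0$, the components transverse to
$\hat{\mathbf z}$ are, to first order in $\eta$,
\begin{equation}
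\bS_i^\perp=-s_i\zeta_i\be_i+v_i\be_i',\qquad
\bl^\perp=-(\bS_1^\perp+\bS_2^\perp)/L .
\end{equation}
The transverse part of $k\,\partial W/\partial\bS_i$ is
$\bm\varpi_i=k(b_i\bl^\perp+\bS_j^\perp)$. Linearizing Eqs.~(\ref{eom}) gives
\begin{equation}
\begin{split}
\dot\zeta_i&=-v_i/\I_i-\bm\varpi_i\cdot\be_i',\\
\dot v_i&=s_i^2\zeta_i/\I_i-s_i\,\bm\varpi_i\cdot\be_i
+g\bigl[\gamma\zeta_j-\zeta_i\cos\psi+(\gamma-1)\,\bl^\perp\cdot\be_j\bigr].
\end{split}\label{var}
\end{equation}
A rotation by $\pi$ about $\hat{\mathbf z}$ combined with $\bn_i\to-\bn_i$ is a
Poisson symmetry that reverses $\eta$ and $C$. At $C=0$ and fixed $J$, the
$\eta$ directions are therefore the symplectic complement of the pendulum
directions. Hence Eqs.~(\ref{var}) preserve a symplectic form that depends
analytically on $(\psi,s_1)$.

From now on we measure time in units of $1/\omega_0$ and $v_i$ in units of
$\I_i\omega_0$, and we set
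\begin{equation}
x=\frac1r,\qquad w=\frac{s_1+s_2}{(\I_1+\I_2)\,\omega_0},\qquad
\beta_i=\frac{\I_j}{\I_1+\I_2}.
\end{equation}
We label the stars so that $\frac12\le\beta_1<1$. The separatrix is the image of
the circle $z\in\mathbb R\cup\{\infty\}$ under
\begin{equation}
\psi=4\arctan z,\qquad \dot\psi=\frac{4z}{1+z^2},\qquad z=\pm e^t .
\end{equation}
Both $z=0$ and $z=\infty$ correspond to the saddle. Equations (\ref{var}) become
\begin{equation}
z\,\frac{d\eta}{dz}=\mathcal A(z)\,\eta,\qquad \mathcal A(\infty)=\mathcal A(0),
\label{zsys}
\end{equation}
where $\mathcal A$ is rational in $z$ with poles only at $z=\pm\ii$. It is
polynomial in $w$ and analytic in $x$ on the closed interval $[0,1/r_1]$.
Indeed, $r$ enters only through $k\I_i\propto x^3$ and the two combinations
$kL/\omega_0$ and $\I_i\omega_0/L$, which equal $x$ and $x^2$ times analytic
functions of $x^3$.

By Eqs.~(\ref{planar}),
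\begin{equation}
\frac{s_1}{\I_1\omega_0}=w+\beta_1(\dot\psi+\Delta)+O(x^3),\qquad
\frac{s_2}{\I_2\omega_0}=w-\beta_2(\dot\psi+\Delta)+O(x^3),\label{Delta}
\end{equation}
where $\Delta=3(\nu_2-\nu_1)kL/\omega_0$, or $\Delta=0$ if the SO term is
omitted. The $\bl^\perp$ term in the square brackets of (\ref{var}) is $O(x^2)$
and the $\bm\varpi_i$ terms are $O(x^3)$. At $x=0$ we are left with
\begin{equation}
\ddot\zeta_i+U_i\zeta_i+\gamma\beta_i\zeta_j=0,\qquad
U_i=\dot\psi_i^2-\beta_i\cos\psi,\qquad
\psi_1=wt+\beta_1\psi,\quad \psi_2=wt-\beta_2\psi .\label{lim}
\end{equation}
These are also exactly the variational equations of the system (\ref{pure}).

\subsubsection{Monodromy criterion}

Let $\M_0$, $\M_\infty$ and $\M_\pm$ be the monodromy matrices of (\ref{zsys})
around $0$, $\infty$ and $\pm\ii$, taken from a common base point, so that their
product in a suitable order is the identity. Given a basis of solutions $\eta^a$
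and a constant complex symmetric tensor $q$, we call
$R=\sum_{a,b}q_{ab}\,\eta^a\otimes\eta^b$ a \emph{quadratic solution}. The
monodromy acts on the ten-dimensional space of these. Let $\pm\mu_1,\pm\mu_2$ be
the eigenvalues of $\mathcal A(0)$. We use two conditions.
\begin{itemize}
\item[(A)] The numbers $1,\mu_1,\mu_2$ are linearly independent over $\mathbb Q$.
\item[(B)] No nonzero quadratic solution is fixed by $\M_0$ and $\M_\infty$ and
is an eigenvector of $\M_+$.
\end{itemize}

\noindent\textbf{Lemma 1.}
\emph{If, for a given $r$, (A) and (B) hold for all real $w$ outside a countable
set, then the conclusion of Theorem~2 holds for that $r$.}

\medskip\noindent\emph{Proof.}
Let $F$ be the constant of motion. Consider the section $\{\psi=\pi,\ \eta=0\}$
near the point where one loop crosses it. There
$\partial H/\partial s_1\propto\dot\psi\neq0$, so $(H,J,C)$ are coordinates on
the section and $F=F_0(H,J,C)$ on it. Replace $F$ by $F-F_0(H,J,C)$ on a smaller
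connected neighborhood of the separatrix. It suffices to show that this function
vanishes identically. Suppose that it does not.

Expand $F$ in powers of $\eta$ and $C$. Among the nonzero terms of lowest total
degree, choose a monomial in $C$ of lowest degree. Its coefficient
$f(\psi,s_1,J;\eta)$ is a homogeneous polynomial in $\eta$. It is conserved by
the pendulum together with Eqs.~(\ref{var}), because the terms of $\dot\eta$
linear in $C$ raise the degree in $C$, and all other omitted terms raise the
total degree. The degree of $f$ is positive. Otherwise $f$ would be a constant of
the pendulum vanishing on the section, hence on an open set, hence identically.

Fix a nearby value of $J$, and so of $w$, at which (A) and (B) hold and $f$ is
not identically zero. If $f$ vanishes on the whole separatrix, divide it by
$\dot\psi^2/2+\cos\psi-1$. The quotient is conserved and analytic; at the saddle
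this follows from the analytic Morse lemma. After finitely many divisions, $f$
does not vanish identically on the separatrix.

The coefficients of $f$ are now analytic on the circle
$z\in\mathbb R\cup\{\infty\}$, and they satisfy a linear differential system
whose singular points are $0,\infty,\pm\ii$. Each of the two closed half-planes,
with its point $\pm\ii$ removed, retracts onto this circle. Therefore $f$
continues to a single-valued function of $z$. At the base point it is a nonzero
polynomial invariant under the whole monodromy group. The same argument shows
that the monodromy preserves the symplectic form.

By (A), the eigenvalues $e^{\pm2\pi\ii\mu_1}$, $e^{\pm2\pi\ii\mu_2}$ of $\M_0$
satisfy no multiplicative relations other than the pairing of inverses. In
canonical coordinates $(p_1,p_1',p_2,p_2')$ that diagonalize $\M_0$, $f$ is
consequently a homogeneous polynomial in $p_1p_1'$ and $p_2p_2'$. It is thus a
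product of quadratic forms $\alpha_1p_1p_1'+\alpha_2p_2p_2'$. Any quadratic
divisor of $f$ that is not of this type is a multiple of a product such as
$p_1^2$ or $p_1p_2$, whose Hamiltonian matrix is nilpotent.

Let $\mathcal Q$ be the span of the quadratic divisors of $f$ whose Hamiltonian
matrices are not nilpotent. This space is nonzero, is invariant under the
monodromy group, and is fixed pointwise by $\M_0$. Since $\M_\infty$ has the same
eigenvalues as $\M_0$, the same reasoning shows that it also fixes $\mathcal Q$
pointwise. Now $\mathcal Q$ contains an eigenvector of $\M_+$. The symplectic
form identifies quadratic forms with quadratic solutions, so this contradicts
(B). \hfill$\square$

\subsubsection{Solutions of the limiting equations}

We collect the properties of Eqs.~(\ref{lim}) needed to verify (B).

\emph{At the saddle.} The normal frequencies are
$\Omega_a=(w^2+\varkappa_a)^{1/2}$, $a=1,2$, where the $\varkappa_a$ are the
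eigenvalues of
\begin{equation}
\begin{pmatrix}-\beta_1&\gamma\beta_1\\ \gamma\beta_2&-\beta_2\end{pmatrix}.
\label{kappa}
\end{equation}
The determinant $\beta_1\beta_2(1-\gamma^2)$ is negative, so the $\varkappa_a$
are real and distinct. For large $w$ the $\Omega_a$ are real, positive and
distinct, and $\mu_a=\ii\Omega_a$. The exponents of quadratic solutions at $z=0$
are then purely imaginary, and only two of them vanish. A nonzero $R$ fixed by
$\M_0$ is therefore holomorphic at $z=0$, and $R(0)$ is a nonzero combination of
the time averages of $\eta\otimes\eta$ over the two normal modes. The same holds
at $z=\infty$.

\emph{At the poles.} Near $z=\mp\ii$ put $z=\mp\ii e^\tau$. Then
$e^{\pm\ii\psi}=\coth^2(\tau/2)$, and up to a common constant factor the
functions $e^{\pm\ii\psi_i}$ equal
\begin{equation}
E_1=e^{\pm\ii w\tau}\coth^{2\beta_1}(\tau/2),\qquad
E_2=e^{\pm\ii w\tau}\tanh^{2\beta_2}(\tau/2).
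\end{equation}
We have $U_i=-2\beta_i(2\beta_i+1)\tau^{-2}+O(\tau^{-1})$. Each pole is thus a
regular singular point, with exponents $-2\beta_i$ and $1+2\beta_i$ for
$\zeta_i$. From $\ddot\psi=\sin\psi$ we obtain the exact identities
\begin{equation}
\Bigl(\frac{d^2}{dt^2}+U_i\Bigr)E_i=-\beta_iE_j,\qquad
\Bigl(\frac{d^2}{dt^2}+U_i\Bigr)\frac1{E_i}=-\frac{\beta_i}{E_j}.\label{ident}
\end{equation}
The pair $(\zeta_1,\zeta_2)=(E_1,\gamma E_2)$ therefore solves the second of
Eqs.~(\ref{lim}) and leaves the residual
$\beta_1(\gamma^2-1)E_2\sim\tau^{2-2\beta_1}$ in the first. This is removed by a
Frobenius series starting at $\tau^{4-2\beta_1}$ in $\zeta_1$, which meets the
exponent $1+2\beta_1$ only if $\beta_1=3/4$. The pair $(\gamma/E_1,1/E_2)$ is
corrected in the same way, with no resonance because $\beta_2\le1/2$. For
$\beta_1\ne3/4$ we get the basis
\begin{equation}
\begin{aligned}
\Phi&=\bigl(E_1[1+O(\tau^4)],\ \gamma E_2[1+O(\tau^4)]\bigr),&
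\Phi'&=\bigl(E_1\,O(\tau^5),\ \tau E_2[1+O(\tau)]\bigr),\\
\Psi&=\bigl(\gamma E_1^{-1}[1+O(\tau^4)],\ E_2^{-1}[1+O(\tau^4)]\bigr),\quad&
\Psi'&=\bigl(\tau E_1^{-1}[1+O(\tau)],\ E_2^{-1}O(\tau^5)\bigr),
\end{aligned}\label{basis}
\end{equation}
where the remainders are power series in $\tau$. A circuit around the pole
multiplies $\Phi,\Phi'$ by $e^{-4\pi\ii\beta_1}$ and $\Psi,\Psi'$ by
$e^{4\pi\ii\beta_1}$. For $\beta_1=3/4$ the only change is that $\Phi$ acquires a
term $\Psi'\ln\tau$, whose coefficient is nonzero because $\gamma^2\neq1$.

\emph{Quadratic solutions.} Denote the $\zeta_i\zeta_j$ and
$\dot\zeta_i\zeta_j$ components of $R$ by $R_{ij}$ and $X_{ij}$, where $i=j$ is
allowed. The $\dot\zeta_i\dot\zeta_j$ components are determined by these through
the equation for $\dot X_{ij}$. Equations (\ref{lim}) give $2X_{ii}=\dot R_{ii}$
and
\begin{equation}
X_{12}+X_{21}=\dot R_{12},\qquad
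\frac{d}{dt}(X_{12}-X_{21})=-(U_1-U_2)R_{12}+\gamma(\beta_2R_{11}-\beta_1R_{22}).
\label{q1}
\end{equation}
Suppose that $R_{ii}$ is constant. Then $X_{ii}=0$, so the $\dot\zeta_i^2$
component equals $U_iR_{ii}+\gamma\beta_iR_{12}$, while its derivative equals
$-2\gamma\beta_iX_{ij}$ with $j\ne i$. Hence
\begin{equation}
\dot U_iR_{ii}/\beta_i+\gamma\dot R_{12}=-2\gamma X_{ij}\qquad
(j\neq i,\ R_{ii}\ \text{constant}).\label{q2}
\end{equation}
In particular,
\begin{equation}
R_{11}=R_{12}=0\quad\Longrightarrow\quad R=0 .\label{zero}
\end{equation}
Indeed, (\ref{q2}) gives $X_{12}=0$, and then (\ref{q1}) gives $X_{21}=0$ and
$R_{22}=0$.

\subsubsection{Unequal moments of inertia}

\noindent\textbf{Lemma 2.}
\emph{If $\I_1\ne\I_2$, then (B) holds at $x=0$ for all sufficiently large $w$.}

\medskip\noindent\emph{Proof.}
Let $R\ne0$ be fixed by $\M_0$ and $\M_\infty$, with $\M_+R=\theta R$.

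\emph{Step 1: $\theta=1$.} By (\ref{basis}), $\theta$ belongs to the set
$\{1,e^{\pm8\pi\ii\beta_1}\}$, which does not depend on $w$. The values
$R(\infty)$ reached from $z=0$ along the positive and negative real axes differ
by the factor $\theta^{\pm1}$. It is therefore enough to show that both values
are $R(0)+o(\|R(0)\|)$ as $w\to\infty$.

We use the real and imaginary parts of $y_i=\zeta_i-\ii\dot\zeta_i/\dot\psi_i$ as
variables, and take norms in them. They obey
\begin{equation}
\dot y_i=\ii\dot\psi_i\,y_i+\frac{\ii}{\dot\psi_i}
\bigl[\beta_i(\gamma\zeta_j-\zeta_i\cos\psi)-\ddot\psi_i\,\mathrm{Im}\,y_i\bigr].
\label{y}
\end{equation}
At the saddle the normal modes are
$y=c_a[\cos\Omega_at+\ii(\Omega_a/w)\sin\Omega_at]$, where the $c_a$ are real
eigenvectors of (\ref{kappa}) and $\Omega_a/w=1+O(w^{-2})$. The flow at the
saddle is thus bounded uniformly in $t$ and $w$. Moreover, $R(0)$ is invariant
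under a common phase rotation $y\to e^{\ii\vartheta}y$ up to a relative error
$O(w^{-2})$.

The coefficients of (\ref{y}) differ from their saddle values by $O(e^{-|t|})$,
uniformly in $w$. By Gronwall's inequality, $R$ at $t=-t_*$ and at $t=t_*$
differs from $R(0)$ and $R(\infty)$, respectively, by a relative error
$O(e^{-t_*})$. Between these times, Eq.~(\ref{y}) multiplies $y_i$ by
$e^{\ii[\psi_i(t_*)-\psi_i(-t_*)]}$, up to $O(t_*/w)$. The two phases differ by
$\psi(t_*)-\psi(-t_*)=\pm2\pi+O(e^{-t_*})$, so this is a common phase rotation to
the same accuracy. Taking $t_*=\ln w$ gives a total relative error
$O(w^{-1}\ln w)$ on either loop. Hence $\theta=1$.

It follows that $R$ is also fixed by $\M_-$. It is then a rational function of
$z$, with possible poles only at $\pm\ii$.

\emph{Step 2: $\beta_1\neq3/4$.} Now $e^{8\pi\ii\beta_1}\ne1$. At each pole $R$
is therefore a combination of products of one of $\Phi,\Phi'$ with one of
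$\Psi,\Psi'$. By (\ref{basis}), $R_{11}$ and $R_{22}$ are finite and equal at the
pole. Having no poles, they both equal one constant $\rho$. We have
\begin{equation}
\dot U_1/\beta_1=(3\dot\psi_1-\dot\psi_2)\sin\psi,\qquad
\dot U_2/\beta_2=(\dot\psi_1-3\dot\psi_2)\sin\psi .
\end{equation}
The sum and the difference of Eqs.~(\ref{q2}) give
\begin{equation}
\gamma R_{12}=\rho\cos\psi+\rho',\qquad
\gamma(X_{12}-X_{21})=-\rho\,(\dot\psi_1+\dot\psi_2)\sin\psi,
\end{equation}
with a constant $\rho'$. We insert these in the second of Eqs.~(\ref{q1}). With
$\delta=\beta_1-\beta_2$, we use $\ddot\psi_1+\ddot\psi_2=\delta\sin\psi$ and
$U_1-U_2=\dot\psi_1^2-\dot\psi_2^2-\delta\cos\psi$, and obtain
\begin{equation}
\rho'\,(U_1-U_2)=\rho\,\delta\,(1-\gamma^2).\label{key}
\end{equation}
On the separatrix $U_1-U_2=\frac32\delta\dot\psi^2+2w\dot\psi-\delta$ is not
constant, so $\rho'=0$. Since $\delta\neq0$ and $\gamma^2\ne1$, also $\rho=0$.
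Then $R=0$ by (\ref{zero}), a contradiction.

\emph{Step 3: $\beta_1=3/4$.} Because of the logarithm, a single-valued $R$ is a
quadratic expression in $\Phi'$, $\Psi$ and $\Psi'$ only. Their first components
are $O(\tau^{3/2})$ and their second components are $O(\tau^{-1/2})$. Thus
$R_{11}$ and $R_{12}$ vanish at both poles, and so they vanish identically. Again
$R=0$ by (\ref{zero}). \hfill$\square$

\subsubsection{Equal moments of inertia}

For $\delta=0$ the obstruction (\ref{key}) disappears, as Theorem~1(a) requires.
A new obstruction appears at the first nonvanishing order in $x$.

\medskip\noindent\textbf{Lemma 3.}
\emph{If $\I_1=\I_2=\I$ and $w$ is fixed and large, then (B) holds for all
sufficiently small $x>0$.}

\medskip\noindent\emph{Proof.}
At $x=0$ the solutions (\ref{basis}) are meromorphic, so $\M_\pm=1$. Near a pole
every solution has the form
\begin{equation}
\zeta=(\zeta_1,\zeta_2)=\phi\,\Phi+\chi\,\Psi+O(\tau^2)
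\end{equation}
with constants $\phi,\chi$. The space $V_+=\mathrm{span}(\Phi',\Psi')$ consists
of the solutions that are $O(\tau^2)$. It is Lagrangian for the conserved form
$\omega(\tilde\zeta,\zeta)=\tilde\zeta\cdot\dot\zeta-\dot{\tilde\zeta}\cdot\zeta$.

For small $x$, the leading correction adds a force $\varepsilon\mathcal F(\zeta)$
to the right-hand side of (\ref{lim}). Variation of constants gives
\begin{equation}
\M_\pm=1+\varepsilon N_\pm+o(\varepsilon),\qquad
\omega(\tilde\zeta,N_\pm\zeta)=2\pi\ii\,\Res\,\tilde\zeta\cdot\mathcal F(\zeta),
\label{N}
\end{equation}
where the residue is taken in $\tau$ at the corresponding pole. There are two
cases. We compute at $z=-\ii$; at $z=\ii$ the results change sign.

(i) Suppose that $m_1\neq m_2$ and the SO term is present. By (\ref{Delta}),
$\varepsilon=\Delta$ is of order $x$ and
$\mathcal F=(-\dot\psi_1\zeta_1,\ \dot\psi_2\zeta_2)$. The bilinear form in
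(\ref{N}) is symmetric. Using $\dot\psi_i=-\ii\dot E_i/E_i$ and
\[
\zeta_1^2=\phi^2E_1^2+2\gamma\phi\chi+O(\tau),\qquad
\zeta_2^2=\chi^2E_2^{-2}+2\gamma\phi\chi+O(\tau),
\]
we find
\begin{equation}
\Res\,\zeta\cdot\mathcal F(\zeta)=-4\ii\gamma\,\phi\chi .\label{res1}
\end{equation}

(ii) Otherwise $\Delta=0$, and the leading correction is the tilt of the orbital
plane, with $\varepsilon=\I\omega_0/L$ of order $x^2$. Define
\begin{equation}
Z^\pm=\sum_i(\dot\psi_i\zeta_i\pm\ii\dot\zeta_i)\,e^{\pm\ii\psi_i},\qquad
G^\pm=\zeta_1e^{\pm\ii\psi_2}+\zeta_2e^{\pm\ii\psi_1}.
\end{equation}
The vector $\bl^\perp$, written as a complex number, is $\varepsilon Z^+$.
Equations (\ref{var}) then give
$\mathcal F_i=\frac14(1-\gamma)(Z^+e^{-\ii\psi_j}+Z^-e^{\ii\psi_j})$, and
Eqs.~(\ref{lim}) give $\dot Z^\pm=\pm\frac\ii2(1-\gamma)G^\pm$. Therefore
\begin{equation}
\tilde\zeta\cdot\mathcal F(\zeta)=\frac\ii2
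\bigl[Z^+(\zeta)\dot Z^-(\tilde\zeta)-Z^-(\zeta)\dot Z^+(\tilde\zeta)\bigr].
\end{equation}
Integration by parts shows that the residue is symmetric in $\zeta$ and
$\tilde\zeta$. For $\tilde\zeta=\zeta$ it equals $\ii\Res Z^+\dot Z^-$. From
(\ref{basis}) and $\coth^2(\tau/2)=4/\tau^2+2/3+O(\tau^2)$ we have, up to constant
factors that cancel in the product,
\begin{equation}
G^+=\frac{4\chi}{\tau^2}+\frac{2\chi}3+(1+\gamma)\phi+O(\tau),\qquad
G^-=\frac{4\phi}{\tau^2}+\frac{2\phi}3+(1+\gamma)\chi+O(\tau).
\end{equation}
This yields
\begin{equation}
\Res\,\zeta\cdot\mathcal F(\zeta)=\ii(\gamma-1)^2(\gamma+1)(\phi^2-\chi^2).
\label{res2}
\end{equation}

Both (\ref{res1}) and (\ref{res2}) are nondegenerate quadratic forms in
$(\phi,\chi)$. In either case, therefore, $N_\pm$ annihilates the space $V_+$ of
its pole and maps $\mathrm{span}(\Phi,\Psi)$ isomorphically onto it. In
particular $N_\pm$ is nilpotent.

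Suppose that (B) fails along a sequence $x_n\to0$. The corresponding quadratic
solutions $R_n$ are eigenvectors of both $\M_+$ and $\M_-$, and hence of
$(\M_\pm-1)/\varepsilon$. Normalize them at the base point and pass to a
convergent subsequence. The limit $R\ne0$ is a quadratic solution of (\ref{lim})
fixed by the whole monodromy group, so it is rational, with possible poles only
at $\pm\ii$. It is an eigenvector of $N_\pm$, acting on tensors as a derivation,
and so $N_\pm R=0$.

This forces the coefficients of $\Phi\Phi$, $\Phi\Psi$ and $\Psi\Psi$ in $R$ to
vanish at each pole. Every remaining product contains one factor $O(\tau^2)$ and
one factor $O(\tau^{-1})$. Thus all the $R_{ij}$ vanish at both poles, and hence
identically. By (\ref{zero}), $R=0$, a contradiction. \hfill$\square$

\subsubsection{Continuation in the separation}

We can now prove Theorem~2. Condition (B) says that no nonzero subspace invariant
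under $\M_+$ is fixed pointwise by $\M_0$ and $\M_\infty$. By the
Cayley--Hamilton theorem, this means that the operators
\begin{equation}
(\M_0-1)\M_+^n,\qquad (\M_\infty-1)\M_+^n,\qquad n=0,\dots,9,
\end{equation}
have no common kernel on quadratic solutions. Stack their matrices, and let
$D(x,w)$ be the sum of the squared moduli of all $10\times10$ minors. Then (B) is
equivalent to $D\ne0$. The function $D$ is real-analytic on
$[0,1/r_1]\times\mathbb R$, because the monodromy depends analytically on
parameters. By Lemma~2 or Lemma~3 there is a $w_*$ such that $D(x,w_*)$ does not
vanish identically in $x$, so it has finitely many zeros in $[0,1/r_1]$. For
every other $x$, (B) fails only at isolated values of $w$.

For (A), write the characteristic polynomial of $\mathcal A(0)$ as
$\mu^4+h_1\mu^2+h_2$, and consider the Wronskian
\begin{equation}
\mathcal W=\partial_w\mu_1\,\partial_w^2\mu_2-\partial_w^2\mu_1\,\partial_w\mu_2 .
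\end{equation}
Its square is unchanged by permutations and sign changes of the $\mu_a$. It is a
rational function of $h_1$, $h_2$ and their $w$ derivatives, whose denominator
divides a power of $h_2(h_1^2-4h_2)$. For large enough $n$, the function
$\Theta=[h_2(h_1^2-4h_2)]^n\,\mathcal W^2$ is therefore a polynomial in $w$ with
coefficients analytic in $x$. At $x=0$,
\begin{equation}
\mathcal W=\frac{w^3(\varkappa_1-\varkappa_2)}{(\Omega_1\Omega_2)^3}\not\equiv0 .
\end{equation}
Thus $\Theta(x,\cdot)$ is a nonzero polynomial for all but finitely many $x$. For
such $x$, away from finitely many $w$, the functions $1,\mu_1,\mu_2$ are locally
analytic and linearly independent. Each integer relation among them holds only at
isolated points, so (A) fails for at most countably many $w$. Lemma~1 now gives
Theorem~2.

Omitting parts of $W$ changes only $b_i$, $\I_r$, $\bm\varpi_i$ and $\Delta$, and
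the argument is unaffected. For the system (\ref{pure}), Lemma~1 holds with
$S_\parallel$ in place of $J$. If $\I_1\ne\I_2$, then Lemma~2 and the two
preceding paragraphs apply at $x=0$ itself. This proves Theorem~1(b).
\hfill$\square$

\medskip
The separatrix lies at $C=0$, where the dipoles are perpendicular to the spins,
but the result also constrains constants that are defined only for one pair of
values $C_i$. For a nonexceptional $r$ and almost every $C$, every scalar
polynomial in $\bl$, $\bn_i$, $\bS_i$ that is conserved on that one level set is
functionally dependent on $H$ and $J$ there.

To see this, write $\bS_i=C_i\bn_i+\bS_i'$, so that $(\bl,\bn_i,\bS_i')$ ranges
over a manifold independent of $C$. For polynomials of bounded degree,
conservation is a linear system whose coefficients are polynomial in $C$. Off an
algebraic curve in the $C$ plane, its solutions are spanned by solutions that are
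polynomial in $C$. These are global analytic constants of motion, to which
Theorem~2 applies. The union of the curves over all degrees has measure zero.

\section{Conclusion}\label{sec:con}

We have determined the effect of the DD interaction on the integrability of the
orbit-averaged spin precession equations. Apart from finitely many separations,
the system with SO, SS, QM and DD terms has an additional analytic scalar
constant of motion if and only if one of the dipole moments vanishes. The exact
reduction to quadratures available for unmagnetized binaries therefore cannot be
extended by modifying $\xi$. The obstruction arises at the resonance between the
two stellar rotations, where the planar motion is given by the elliptic solution
(\ref{ell}).

In the pure DD case with a fixed orbital plane, the motion is integrable exactly
when the moments of inertia are equal. It then has the constants (\ref{K1}) and
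(\ref{K2}), and the spin magnitudes obey the bound (\ref{bound}) for all times,
all initial orientations and all dipole strengths.

These statements concern the conservative, orbit-averaged model with rigid
dipoles. They do not exclude approximate constants of motion, such as those
obtained by averaging over the stellar rotations away from resonance. We have not
determined whether any exceptional separations actually occur, nor the size of a
possible chaotic layer around the separatrix.

\end{document}
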